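\documentclass[10pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Gr}[1]{\mathcal{#1}}

\title[The maximal condition for subsemigroups]{The maximal condition for subsemigroups and f-noetherian unions of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We settle two problems about finite generation in semigroups. First, we show that all subsemigroups of a semigroup are finitely generated if and only if it is a union of finitely many subsemigroups, each of which is finite, embeds in a virtually cyclic group, or is a group with the same property. This removes periodicity from Shevrin's reduction of the maximal condition to groups. The analogous description holds for semigroups with countably many subsemigroups, and for those without infinite independent subsets. Second, we answer a question of Miller by constructing a completely regular semigroup which is not finitely generated, although all its right congruences of finite index are.
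\end{abstract}
\maketitle

\section{Introduction}
Chain conditions are among the basic finiteness conditions of algebra. In a semigroup they can be imposed on one-sided ideals \cite{MillerIdeals}, on one-sided congruences \cite{MillerRuskuc} or on subsemigroups \cite{ShevrinOvsyannikov}. For each such condition one would like to describe the semigroups that satisfy it in terms of the groups that do. We consider this problem for the \emph{maximal condition}, which says that every subsemigroup is finitely generated.

The periodic case was settled by Shevrin. A periodic semigroup satisfies the maximal condition exactly when it is the union of a finite set and finitely many subgroups that satisfy it, and the same holds for the minimal condition, finite rank and several related conditions \cite{Shevrin, ShevrinOvsyannikov}. The minimal condition and finite rank force periodicity, so for them the reduction to groups is complete. The maximal condition does not, as the additive semigroup $\N$ of positive integers shows. The commutative case is classical, see \cite{McAlisterOCarroll, ShevrinOvsyannikov}. More recently, Clayton and Ru\v{s}kuc \cite{ClaytonRuskuc} determined the finite semigroups $S$ for which $\N\times S$ has only countably many subsemigroups. As far as we know, the problem has remained open for arbitrary semigroups.

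Our main result solves it (see Theorem \ref{main}). The only pieces that have to be added to those of the periodic case are the subsemigroups of virtually cyclic groups. The proof uses only the absence of infinite independent subsets, so it also describes the semigroups with countably many subsemigroups. Like Shevrin's theorem, this is a description modulo groups. Groups cannot be dispensed with, because the Tarski monsters of Ol'shanskii \cite{Olshanskii} satisfy all these conditions. For matrix semigroups we obtain a description with no unspecified groups (see Corollary \ref{matrices}).

The strategy comes from Siejwa's proof that finitely generated commutative multiplicatively divisible semirings are multiplicatively idempotent \cite{Siejwa}. He replaces a counterexample by a minimal quotient, shows that only finitely many of its elements are not cancellative, and studies the others in a group of fractions. We take the same three steps. Without commutativity the first two need different tools, and we use semigroup versions of the prime radical and of Goldie's uniform right ideals from ring theory.

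Our second result concerns a much weaker condition. Miller \cite{MillerIndex} calls a semigroup \emph{f-noetherian} if its right congruences of finite index are finitely generated. He proved that finitely generated semigroups are f-noetherian, studied the converse in various classes, and asked whether it holds for completely regular semigroups. We show that it does not (see Theorem \ref{miller}).

\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{background} collects what we need about ideals, independent subsets and virtually cyclic groups. Section~\ref{maximal} treats the maximal condition. We show that there are only finitely many prime ideals, use this to find a minimal quotient of a counterexample, and locate large cancellative subsemigroups in it. The main theorem and its consequences close that section. Section~\ref{fnoetherian} answers Miller's question.

\section{Background}\label{background}
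Here we fix the terminology and state the known results on which the proofs rely.

\subsection{Semigroups and ideals}
Subsemigroups and one- or two-sided ideals are non-empty. We write $\gen{X}$ for the subsemigroup generated by $X$, with $\gen{\varnothing}=\varnothing$, and $S^1$ for $S$ with an identity adjoined if necessary. The preorders $\leqslant_{\Gr R}$, $\leqslant_{\Gr L}$ and $\leqslant_{\Gr J}$ compare elements by inclusion of the sets $xS^1$, $S^1x$ and $S^1xS^1$, respectively. Two elements are $\Gr H$-related if they generate the same right ideal and the same left ideal. We call $y$ a \emph{divisor} of $x$ if $x\in S^1yS^1$. The Rees quotient by an ideal $I$ is denoted by $S/I$.

\begin{theorem}\cite[Chapters 1--3]{CliffordPreston}\label{standard}
Let $S$ be a semigroup.
\begin{enumerate}[label=(\arabic*)]
\item If $d$ and $d^2$ are $\Gr H$-related, then $d$ lies in a subgroup of $S$.
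\item A least ideal of $S$ is a simple semigroup. If $S$ has a zero, then a least non-zero ideal $K$ with $K^2\neq\{0\}$ is a $0$-simple semigroup.
\item Suppose that $S$ has finitely many idempotents. If $S$ is simple and has an idempotent, then it is a union of finitely many groups. If $S$ is $0$-simple and has a non-zero idempotent, then it has finitely many $\Gr H$-classes, and each of them is a group or has square $\{0\}$.
\item If $S$ is cancellative and $sS\cap tS\neq\varnothing$ for all $s,t\in S$, then $S$ embeds in a group $G=\{st^{-1}\mid s,t\in S\}$. Any group generated by a copy of $S$ is isomorphic to $G$.
\end{enumerate}
\end{theorem}
Part (3) is the Rees theorem, which applies because a finite non-empty set of non-zero idempotents has a minimal element. Part (4) is Ore's theorem, and $G$ is called the \emph{group of fractions} of $S$.

\subsection{Independent subsets}
A subset $X$ of a semigroup is \emph{independent} if $x\notin\gen{X\setminus\{x\}}$ for every $x\in X$. We are interested in three properties of a semigroup $S$:
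\begin{itemize}
\item $S$ satisfies the \emph{maximal condition}, that is, every subsemigroup is finitely generated or, equivalently, every ascending chain of subsemigroups is finite,
\item $S$ has only countably many subsemigroups,
\item $S$ is \emph{independence-finite}, that is, every independent subset is finite.
\end{itemize}
These terms refer to subsemigroups even when $S$ is a group.

\begin{lemma}\label{closure}
Each of the three properties passes to subsemigroups, and passes to $S$ from finitely many subsemigroups that cover $S$. Each of the first two implies the third. The third passes to homomorphic images.
\end{lemma}
\begin{proof}
Passing to subsemigroups is clear. Let $S=S_1\cup\ldots\cup S_k$. A subsemigroup of $S$ is the union of its intersections with the $S_i$, and an infinite independent subset has infinite intersection with some $S_i$. This proves the first sentence. If $X$ is independent, then $\gen{Y}\cap X=Y$ for all $Y\subseteq X$. So an infinite $X$ yields an infinite ascending chain of subsemigroups, as well as uncountably many subsemigroups. Finally, choosing one preimage of each element of an independent subset of a homomorphic image gives an independent subset.
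\end{proof}

\begin{lemma}\label{basic}
Let $S$ be an independence-finite semigroup.
\begin{enumerate}[label=(\arabic*)]
\item If $A$ is a right ideal, $X\subseteq S\setminus A$ and $XX\subseteq A$, then $X$ is finite.
\item The set $S\setminus S^n$ is finite for every $n\geqslant1$.
\item None of $\leqslant_{\Gr R}$, $\leqslant_{\Gr L}$, $\leqslant_{\Gr J}$ has an infinite antichain. Hence, for each of them, every infinite sequence has a weakly ascending or weakly descending infinite subsequence.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), every product of at least two elements of $X$ lies in $A$, so $X$ is independent. For (2), apply (1) to $X=S^k\setminus S^{k+1}$ and $A=S^{k+1}$ for each $k<n$. For (3), note that in each preorder an element of $\gen{Y}$ lies below some element of $Y$. So antichains are independent, and the last claim follows from Ramsey's theorem.
\end{proof}

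\subsection{Virtually cyclic groups}
A group is \emph{virtually cyclic} if it has a cyclic subgroup of finite index.

\begin{lemma}\label{virtuallycyclic}
A virtually cyclic group satisfies the maximal condition, and hence has all three properties.
\end{lemma}
\begin{proof}
We may assume that the group has a normal infinite cyclic subgroup $Z$ of finite index $m$, with generator $z$. Let $T$ be a subsemigroup. Then $t^m\in T\cap Z$ for all $t\in T$. If $T\cap Z$ is a subgroup, then $t^{-1}=t^{2m-1}(t^{2m})^{-1}\in T$ for all $t\in T$. So $T$ is a virtually cyclic group, and it is finitely generated.

Otherwise, after replacing $z$ by $z^{-1}$ if necessary, $T\cap Z$ consists of non-negative powers of $z$ and contains some $z^d$ with $d>0$. Fix $t\in T$. If $tz^k\in T$, then $t^{2m}z^k\in T\cap Z$, so these exponents $k$ are bounded below. Therefore $T\cap tZ$ is a finite union of sets $\{yz^{dn}\mid n\geqslant0\}$ with $y\in T$. There are finitely many cosets, so $T$ is generated by $z^d$ and finitely many elements $y$. As the group is countable, it has only countably many subsemigroups.
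\end{proof}

\section{Semigroups with the maximal condition}\label{maximal}
\subsection{Idempotents and simple semigroups}
The first lemma, like Proposition \ref{radical} below, has a counterpart in Shevrin's periodic theory.

\begin{lemma}\label{idempotents}
An independence-finite semigroup has finitely many idempotents.
\end{lemma}
\begin{proof}
Suppose that $e_1,e_2,\ldots$ are distinct idempotents. By Lemma \ref{basic}(3) we may assume that the sequence is monotone for both $\leqslant_{\Gr R}$ and $\leqslant_{\Gr L}$. If idempotents $e,f$ satisfy $e\leqslant_{\Gr R}f$ and $f\leqslant_{\Gr L}e$, then $e=fe=f$. So the two directions agree, and $e_ie_j=e_je_i\in\{e_i,e_j\}$ for all $i,j$. Thus $\{e_1,e_2,\ldots\}$ is independent, a contradiction.
\end{proof}

The relation $c=c^2z$ in the next proof is familiar from Jones's study of simple semigroups without idempotents \cite{Jones}.

\begin{prop}\label{simple}
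An independence-finite simple semigroup $S$ is a union of finitely many groups.
\end{prop}
\begin{proof}
By Lemma \ref{idempotents} and Theorem \ref{standard}(3), it is enough to find an idempotent. Take $b\in S$. Since $SbS=S$, we can write $b=abm$ and $a=vbm'$ with $a,v,m,m'\in S$. If $y\in S^1$ and $b\in yS^1$, then $b\in ayS^1$ and $a\in vyS^1$, and hence also $b\in vyS^1$. By induction on the length of a product, every $w\in\gen{a,v}\cup\{1\}$ satisfies $b\in wS^1$ and $a\in vwS^1$. Consequently,
\begin{equation}\label{sandwich}
a^{n+1}S^1\subseteq a^nvwS^1\subseteq a^nS^1\qquad(n\geqslant1).
\end{equation}
Suppose that the right ideals $a^nS^1$ decrease strictly. Then \eqref{sandwich} shows that $a^{2n}vw\neq a^{2k}vw'$ whenever $n\neq k$ and $w,w'\in\gen{a,v}\cup\{1\}$. So $\{a^{2n}v\mid n\geqslant1\}$ is an infinite independent set, which is impossible. Hence $a^nS^1=a^{n+1}S^1$ for some $n$. The element $c:=a^n$ then satisfies $c=c^2z$ for some $z\in S^1$.

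Put $t_n:=z^nc^n$. For $k>n$ we have $c^kz^n=c^{k-n}$, and therefore
$$c^kt_n=c^k,\qquad t_kt_n=t_k.$$
Suppose that the left ideals $S^1c^n$ decrease strictly. Assume that $t_{2n}$ is a product of one or more elements $t_{2i}$ with $i\neq n$, and let $l$ be the largest $i$ that occurs. If $l<n$, then $c^{2n-1}=c^{2n-1}t_{2n}\in S^1c^{2n}$, a contradiction. If $l>n$, then the factors after the last $t_{2l}$ can be deleted, so $t_{2n}\in S^1c^{2l}$. This gives $c^{2n+1}=c^{2n+1}t_{2n}\in S^1c^{2l}$, again a contradiction. Thus $\{t_{2n}\mid n\geqslant1\}$ is an infinite independent set, which is impossible.

Hence $S^1c^n=S^1c^{n+1}$ for some $n$, and so $S^1c^n=S^1c^{2n}$. We also have $c^n=c^{2n}z^n$. Therefore $c^n$ is $\Gr H$-related to its square, and Theorem \ref{standard}(1) provides an idempotent.
\end{proof}

\subsection{Prime ideals}
In this subsection and the next, $M$ is an independence-finite monoid with a zero $0\neq1$. A proper ideal $P$ of $M$ is \emph{prime} if $aMb\not\subseteq P$ for all $a,b\notin P$. It is \emph{completely prime} if $ab\notin P$ for all $a,b\notin P$. The prime ideals of a Rees quotient $M/Q$ correspond to the prime ideals of $M$ that contain $Q$. We recall the usual way to produce prime ideals.

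\begin{lemma}\label{msequence}
Let $a_0,a_1,\ldots$ be non-zero elements of $M$ with $a_{n+1}\in a_nMa_n$ for all $n$. Then some prime ideal does not contain $a_0$.
\end{lemma}
\begin{proof}
The set $P$ of elements that divide no $a_n$ is an ideal, and $a_0\notin P$. If $x,y\notin P$, then both divide $a_n$ for large $n$. Hence $a_{n+1}\in MxMyM$, so $xMy\not\subseteq P$.
\end{proof}

\begin{prop}\label{radical}
Let $Q\subseteq I$ be ideals of $M$. If every prime ideal that contains $Q$ also contains $I$, then $I\setminus Q$ is finite.
\end{prop}
\begin{proof}
The case $Q=M$ is trivial. Passing to $M/Q$, we may assume that $Q=\{0\}$ and that $I$ lies in every prime ideal. Lemma \ref{msequence} with $a_n=t^{2^n}$ shows that every $t\in I$ is nilpotent. Consider the ideal
$$N:=\{x\in I\mid MxM\text{ is finite}\}.$$

Suppose that $N$ is infinite. Then we can choose $x_1,x_2,\ldots\in N$ with $x_j\notin Mx_iM$ for $i<j$. By Lemma \ref{basic}(3) we may assume that $Mx_1M\subsetneq Mx_2M\subsetneq\ldots$. Let $K$ be the union of this chain. By Lemma \ref{basic}(2), the ideal $K^2$ contains all but finitely many $x_n$, so $K^2=K$. Let $x\in K$, let $k:=|MxM|$ and let $t_1,\ldots,t_k\in K$. Two of the elements
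$$x,\quad t_1x,\quad t_2t_1x,\quad\ldots,\quad t_k\cdots t_1x$$
of $MxM$ coincide. So one of them, say $y$, satisfies $y=ty$ with $t\in K$. Since $t$ is nilpotent, $y=0$, and thus $t_k\cdots t_1x=0$. We obtain $Kx=K^kx=\{0\}$ for all $x\in K$. Hence $K=K^2=\{0\}$, which is absurd. So $N$ is finite.

Now let $a\in I\setminus N$. If $aMa\subseteq N$, then $MaM\setminus N$ is finite by Lemma \ref{basic}(1), and this forces $a\in N$. Hence $aMa$ meets $I\setminus N$. If $I\neq N$, we can therefore build a sequence in $I\setminus N$ as in Lemma \ref{msequence}, and obtain a prime ideal that does not contain $I$. This is a contradiction, so $I=N$.
\end{proof}

\begin{lemma}\label{zerodivisors}
Suppose that $\{0\}$ is a prime ideal of $M$ which is not completely prime. Then $M$ has a least non-zero ideal, and this ideal contains a non-zero idempotent.
\end{lemma}
\begin{proof}
Choose non-zero $x,y$ with $xy=0$, and let $K$ be a non-zero ideal. By primeness, $yKx$ contains an element $w\neq0$. The square of $yKx$ is $\{0\}$, so $yKx$ is finite by Lemma \ref{basic}(1). Hence its subset $wMw$ is finite. Using primeness again, choose $t_1,t_2,\ldots\in M$ so that all products $p_n:=wt_1wt_2\cdots wt_nw$ are non-zero. They lie in $wMw$, so $p_i=p_j$ for some $i<j$. Then $p_i=p_iq$, where $q:=t_{i+1}w\cdots t_jw\in K$. No power of $q$ is zero, and $q^n$ lies in the finite set $t_{i+1}wMw$ for $n\geqslant2$. So some power of $q$ is a non-zero idempotent of $K$.

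Let $e_1,\ldots,e_r$ be the non-zero idempotents of $M$, which are finite in number by Lemma \ref{idempotents}. The ideal $Me_1M\cap\ldots\cap Me_rM$ is non-zero by primeness. By the first paragraph it lies in every non-zero ideal and contains a non-zero idempotent.
\end{proof}

\begin{prop}\label{primes}
The monoid $M$ has finitely many prime ideals.
\end{prop}
\begin{proof}
Let $P$ be prime but not completely prime. Lemma \ref{zerodivisors}, applied to $M/P$, gives an idempotent $e\notin P$ such that $M\setminus P$ is the set of divisors of $e$. By Lemma \ref{idempotents} there are finitely many such $P$.

Each completely prime ideal $P$ defines a homomorphism $M\to(\{0,1\},\cdot)$ which vanishes exactly on $P$. Together these give a homomorphism from $M$ to a direct power of $\{0,1\}$. Its image is independence-finite and consists of idempotents, so it is finite. Every completely prime ideal is a union of fibres of this homomorphism, and hence there are finitely many of them.
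\end{proof}

\subsection{Minimal wild quotients}
\begin{definition}
A subset of a semigroup is \emph{tame} if it lies in the union of a finite set and finitely many subsemigroups, each of which is a group or embeds in a virtually cyclic group. Otherwise it is \emph{wild}.
\end{definition}

Finite unions and subsets of tame sets are tame. The subsemigroups in the definition are cancellative, so those with more than one element cannot contain a zero of the ambient semigroup. Consequently, if $P$ is an ideal of $M$ and $X\subseteq M\setminus P$ is tame in $M/P$, then $X$ is tame in $M$.

\begin{lemma}\label{minimal}
If $M$ is wild, then there are a prime ideal $P$ of $M$ and a wild ideal $I$ of $M/P$ such that $I\setminus K$ is finite for every non-zero ideal $K$ of $M/P$.
\end{lemma}
\begin{proof}
By Proposition \ref{radical}, the intersection of all prime ideals is finite. There are finitely many of them, so $M\setminus P$ is wild for some prime ideal $P$. Choose $P$ maximal with this property. Let $I'$ be the intersection of the prime ideals that properly contain $P$, with $I'=M$ if there are none. By the maximality of $P$ and Proposition \ref{primes}, the set $M\setminus I'$ is tame. So $I'\setminus P$ is wild, and the image $I$ of $I'$ in $M/P$ is wild too.

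Let $K'$ be an ideal of $M$ that properly contains $P$. Since $P$ is prime, $K'\cap I'$ properly contains $P$. Hence every prime ideal that contains $K'\cap I'$ contains $I'$. By Proposition \ref{radical}, the set $I'\setminus K'$ is finite.
\end{proof}

\subsection{Cancellative and non-cancellative elements}
We call a semigroup \emph{finitely factorable} if it has no idempotents and each of its elements has finitely many divisors. This property passes to subsemigroups. In such a semigroup every element has infinite order, so no element is divisible by all powers of some $a$. In particular, the equalities $y=ay$ and $y=ya$ never hold.

\begin{lemma}\label{generated}
Let $T$ be finitely factorable and independence-finite. Then $\bigcap_nT^n=\varnothing$, and every subsemigroup of $T$ is finitely generated.
\end{lemma}
\begin{proof}
If $x=t_1\cdots t_n$, then the products $t_1\cdots t_i$ are pairwise distinct divisors of $x$. So $n$ is bounded in terms of $x$, which proves the first claim. In a longest factorization of $x$, all factors lie in $T\setminus T^2$. This set is finite by Lemma \ref{basic}(2), so $T$ is finitely generated. The same argument applies to each subsemigroup.
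\end{proof}

We say that a right ideal $R$ of $T$ is \emph{thin} if $R\setminus A$ is finite for every right ideal $A\subseteq R$ of $T$. Thin left ideals are defined dually.

\begin{prop}\label{thin}
A finitely factorable, independence-finite semigroup $T$ has a thin right ideal.
\end{prop}
\begin{proof}
If every right ideal contained two disjoint right ideals, we could construct infinitely many pairwise disjoint right ideals. One element from each would form an infinite $\leqslant_{\Gr R}$-antichain. So there is a right ideal $U$ such that any two right ideals of $T$ contained in $U$ intersect. By Lemma \ref{generated}, we have $U=\gen{x_1,\ldots,x_n}$ for some $x_1,\ldots,x_n$. Then
$$R:=x_1U\cap\ldots\cap x_nU$$
is non-empty, and it is a right ideal of $T$. Let $A\subseteq R$ be a right ideal, and put
$$B_i:=\{y\in R\setminus A\mid yx_i\in A\}\qquad(i=1,\ldots,n).$$
Since $B_i\subseteq R\subseteq x_iU$, we have $B_iB_i\subseteq B_ix_iU\subseteq A$. By Lemma \ref{basic}(1), each $B_i$ is finite.

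Let $y\in R\setminus A$. The right ideals $yU$ and $A$ intersect, so $yx_{i_1}\cdots x_{i_k}\in A$ for some $k\geqslant1$ and some indices $i_1,\ldots,i_k$. If $k$ is least possible, then $yx_{i_1}\cdots x_{i_{k-1}}\in B_{i_k}$. Thus every element of $R\setminus A$ divides an element of the finite set $B_1\cup\ldots\cup B_n$. Hence $R\setminus A$ is finite.
\end{proof}

\begin{lemma}\label{cancellative}
Let $C$ be finitely factorable and independence-finite. Suppose that $C\setminus aC$ and $C\setminus Ca$ are finite for all $a\in C$. Then some cofinite subsemigroup of $C$ embeds in a virtually cyclic group.
\end{lemma}
\begin{proof}
Fix $a\in C$. No element is divisible by all powers of $a$, so $C$ is the union of the finitely many sets
$$O_f:=\{a^nf\mid n\geqslant0\},\qquad f\in C\setminus aC.$$
For fixed $f$, the elements $a^nf$ are pairwise distinct. If $O_f$ and $O_{f'}$ intersect, then they differ by a finite set. So a maximal pairwise disjoint family of these sets has cofinite union, and $y\mapsto ay$ is injective on that union. Dually, $y\mapsto ya$ is injective on a cofinite subset of $C$.

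By Lemma \ref{generated}, the semigroup $C$ has a finite generating set. Hence there is a finite set $E$ such that left and right multiplication by each generator is injective on $C\setminus E$. By the same lemma, $D:=C^m$ is disjoint from $E$ for some $m$. The ideal $D$ is cofinite by Lemma \ref{basic}(2). Multiplication by a generator on either side maps $D$ injectively into itself, and hence so does multiplication by any element of $C$. Thus $D$ is cancellative.

For $t\in D$, the set $D\setminus tD$ lies in $(C\setminus tC)\cup t(C\setminus D)$, so it is finite. Likewise $D\setminus Dt$ is finite. Since $D$ is infinite, it has a group of fractions $G$ by Theorem \ref{standard}(4). Now fix $a\in D$ and put $F:=D\setminus Da$. As above, $D=\{fa^n\mid f\in F,\ n\geqslant0\}$. Let $s,t\in D$. Since $tD$ is cofinite in $D$, we have $a^n=tu$ for some $n\geqslant1$ and $u\in D$. Therefore
$$st^{-1}=sua^{-n}\in\{fa^k\mid f\in F,\ k\in\Z\}.$$
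So the cyclic group generated by $a$ has finite index in $G$.
\end{proof}

\begin{prop}\label{cofinite}
Let $T$ be finitely factorable and independence-finite. If every ideal of $T$ is cofinite, then $T$ is tame.
\end{prop}
\begin{proof}
Let $R$ be a thin right ideal. For $t\in T^1$, the right ideal $tR$ is thin as well. Indeed, if $A\subseteq tR$ is a right ideal, then $\{r\in R\mid tr\in A\}$ is a right ideal and hence cofinite in $R$. The ideal $T^1R$ is cofinite in $T$. It is finitely generated by Lemma \ref{generated}, so it is a union of finitely many sets $tR$. Two thin right ideals that intersect differ by a finite set. We thus obtain pairwise disjoint thin right ideals $R_1,\ldots,R_k$ with cofinite union. Dually, there are pairwise disjoint thin left ideals $L_1,\ldots,L_l$ with cofinite union.

The sets $R_i\cap L_j$ are non-empty because they contain $R_iL_j$. They are subsemigroups, and their union is cofinite in $T$. Let $C=R_i\cap L_j$ and $a\in C$. The right ideal $aR_i$ is cofinite in $R_i$, and only finitely many elements of $R_i$ lie outside $L_1\cup\ldots\cup L_l$. So all but finitely many $c\in C$ have the form $c=ar$ with $r\in R_i\cap L_{j'}$ for some $j'$. In this case $c\in L_{j'}$, which forces $j'=j$ and $r\in C$. Hence $C\setminus aC$ is finite, and dually so is $C\setminus Ca$. By Lemma \ref{cancellative}, each $R_i\cap L_j$ is tame, and therefore $T$ is tame.
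\end{proof}

\subsection{The reduction to groups}
\begin{theorem}\label{main}
Let $\Pi$ be one of the following properties: the maximal condition, having only countably many subsemigroups, being independence-finite. A semigroup $S$ has $\Pi$ if and only if it is a union of finitely many subsemigroups, each of which
\begin{enumerate}[label=(\arabic*)]
\item is finite, or
\item embeds in a virtually cyclic group, or
\item is a group with the property $\Pi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Such a union has $\Pi$ by Lemmas \ref{closure} and \ref{virtuallycyclic}. Conversely, let $S$ have $\Pi$, and let $M$ be obtained from $S$ by adjoining a new identity and a new zero. By Lemma \ref{closure}, the monoid $M$ is independence-finite.

Suppose that $M$ is wild. Take $P$ and $I$ as in Lemma \ref{minimal}. The quotient $\overline{M}:=M/P$ is independence-finite, and its zero ideal is prime. We shall obtain a contradiction by showing that $I$ is tame.

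Assume first that $P$ is not completely prime. By Lemma \ref{zerodivisors} and Theorem \ref{standard}(2), the monoid $\overline{M}$ has a least non-zero ideal $K$, which is $0$-simple and contains a non-zero idempotent. By Lemma \ref{idempotents} and Theorem \ref{standard}(3), the semigroup $K$ has finitely many $\Gr H$-classes. Those that are not groups have square $\{0\}$, so they are finite by Lemma \ref{basic}(1). Hence $K$ is tame. Since $I\setminus K$ is finite, $I$ is tame.

Assume now that $P$ is completely prime, so that $T:=I\setminus\{0\}$ is a subsemigroup of $\overline{M}$. If $K$ is an ideal of $T$, then $IKI$ is a non-zero ideal of $\overline{M}$ contained in $K\cup\{0\}$. Hence every ideal of $T$ is cofinite. If $T$ has a least ideal, then this ideal is simple, and $T$ is tame by Proposition \ref{simple}.

It remains to consider a semigroup $T$ with no least ideal. Then each $x\in T$ lies outside some ideal. All divisors of $x$ lie outside that ideal too, so there are finitely many of them. By Lemma \ref{idempotents}, an intersection of finitely many such ideals is an ideal $T_0$ without idempotents. Thus $T_0$ is finitely factorable. Every ideal $K$ of $T_0$ contains the ideal $T_0KT_0$ of $T$, so it is cofinite. By Proposition \ref{cofinite}, the semigroup $T_0$ is tame. Since $I\setminus T_0$ is finite, $I$ is tame.

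We conclude that $M$ is tame. Every subgroup of $M$ other than $\{0\}$ and $\{1\}$ lies in $S$ and has $\Pi$. So $S$ is the union of a finite set and finitely many subsemigroups of types (2) and (3). Each element of the finite set generates either a finite semigroup or a copy of $\N\subseteq\Z$, and the theorem follows.
\end{proof}

In particular, the three properties are equivalent for semigroups whose subgroups are all virtually cyclic. The theorem also restricts the groups of type (3), since it applies to their subsemigroups.

\begin{corollary}\label{groups}
A cancellative independence-finite semigroup $T$ is a group or has a virtually cyclic group of fractions.
\end{corollary}
\begin{proof}
Let $s,t\in T$. By Lemma \ref{basic}(3), we have $s^it\in s^jtT^1$ for some $i\neq j$. Cancelling shows that $sT^1$ meets $tT^1$, and hence $sT$ meets $tT$. So $T$ has a group of fractions $G$, and the same applies to every subsemigroup of $T$.

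Suppose that $T$ is not a group. Then $I:=\{t\in T\mid t^{-1}\notin T\}$ is an ideal without idempotents. By Theorem \ref{main}, it is a union of $k$ subsemigroups of type (2), for some $k$. By Theorem \ref{standard}(4), these generate virtually cyclic subgroups $H_1,\ldots,H_k$ of $G$. Assume that all of them have infinite index. A group is not covered by finitely many cosets of subgroups of infinite index \cite{Neumann}, so there are $b_0,\ldots,b_k\in G$ with $b_j\notin H_ib_l$ for all $i$ and all $l<j$. Multiplying a common denominator by an element of $I$, we find $g$ such that all $b_jg$ lie in $I$. Two of these $k+1$ elements lie in the same $H_i$, contrary to the choice of the $b_j$. So some $H_i$ has finite index in $G$.
\end{proof}

\begin{corollary}\label{matrices}
A semigroup of $n\times n$ matrices over a field satisfies the maximal condition if and only if it is a union of finitely many subsemigroups, each of which is finite or embeds in a virtually cyclic group.
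\end{corollary}
\begin{proof}
By Theorem \ref{main}, it is enough to show that an infinite linear group $G$ with the maximal condition is virtually cyclic. The group $G$ is finitely generated. It has no free subgroup on two generators $a,b$, since $\{a^ib\mid i\geqslant1\}$ would be independent. By the Tits alternative \cite{Tits}, it is virtually solvable. Being infinite and finitely generated, it has a subgroup $H$ of finite index with an epimorphism onto $\Z$. The preimage of $\N$ is not a group, and its group of fractions is $H$. By Corollary \ref{groups}, the group $H$ is virtually cyclic, and so is $G$.
\end{proof}

\section{Completely regular f-noetherian semigroups}\label{fnoetherian}
A semigroup is \emph{completely regular} if it is a union of groups. In such a semigroup, $s^{-1}$ denotes the inverse of $s$ in the maximal subgroup that contains it. The \emph{index} of a right congruence is the number of its classes.

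\begin{construction}\label{example}
Let $A$ be the free abelian group with basis $\{g_n\mid n\in\Z\}$, written additively. Let $K:=\Z\times A\times\Z$ be the Rees matrix semigroup with the multiplication
$$(i,a,\lambda)(j,b,\mu):=(i,a+g_{\lambda+j}+b,\mu).$$
Let $S$ be the disjoint union of $K$ and an infinite cyclic group $\{t^n\mid n\in\Z\}$, where
$$t^n(i,a,\lambda):=(i+n,a,\lambda),\qquad(i,a,\lambda)t^n:=(i,a,\lambda+n).$$
Both bracketings of $(i,a,\lambda)t^n(j,b,\mu)$ give $(i,a+g_{\lambda+n+j}+b,\mu)$, and the other cases of associativity are immediate. So $S$ is a completely regular monoid with identity $1=t^0$.
\end{construction}

The proof below refines the transversal argument which shows that congruences of finite index on finitely generated algebras are finitely generated, see \cite{RivalSands, MillerIndex}.

\begin{theorem}\label{miller}
The completely regular monoid $S$ of Construction \ref{example} is f-noetherian but not finitely generated as a semigroup. Thus \cite[Open Problem 8.1]{MillerIndex} has a negative answer.
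\end{theorem}
\begin{proof}
Let $Y\subseteq S$ be finite. Choose $n$ such that $g_n$ has coefficient zero in the middle entry of every element of $Y\cap K$. The powers of $t$, together with the elements of $K$ in which $g_n$ has a non-negative coefficient, form a proper subsemigroup that contains $Y$. So $S$ is not finitely generated.

Put $x:=(0,0,0)$. We claim that a submonoid $V$ which contains $t$ and $x$ and is closed under $s\mapsto s^{-1}$ equals $S$. The group $H:=\{0\}\times A\times\{0\}$ is isomorphic to $A$ via $(0,a,0)\mapsto a+g_0$. The elements $x$ and $xt^nx=(0,g_n,0)$ are sent to $g_0$ and $g_n+g_0$, and these generate $A$. Hence $H\subseteq V$. Every element of $K$ lies in some $t^iHt^\lambda$, which proves the claim.

Now let $\rho$ be a right congruence of finite index. Choose a set $R$ of representatives of its classes with $1\in R$, and write $\overline{s}$ for the representative of $s$. Let $\sigma\subseteq\rho$ be the right congruence generated by the finitely many pairs
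$$(ry,\overline{ry}),\qquad r\in R,\quad y\in\{t,x\}.$$
The monoid $S$ acts on the right on the set of $\sigma$-classes. Let $X$ be the finite set of classes that meet $R$. Then $V:=\{s\in S\mid Xs\subseteq X\}$ is a submonoid that contains $t$ and $x$.

Let $s\in V$. Since $X$ is finite, there are $m\geqslant1$ and $k\geqslant2$ such that $\xi s^{m+k}=\xi s^m$ for all $\xi\in X$. Acting by $(s^{-1})^{m+1}$, we obtain $\xi s^{-1}=\xi s^{k-1}\in X$. So $s^{-1}\in V$, and the claim gives $V=S$. Since the class of $1$ lies in $X$, every $\sigma$-class meets $R$. Together with $\sigma\subseteq\rho$, this yields $\sigma=\rho$. Hence $\rho$ is finitely generated.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ClaytonRuskuc} A. Clayton and N. Ru\v{s}kuc, On the number of subsemigroups of direct products involving the free monogenic semigroup, \emph{J. Aust. Math. Soc.} 109 (2020).
\bibitem{CliffordPreston} A. H. Clifford and G. B. Preston, \emph{The Algebraic Theory of Semigroups, Vol. I}, American Mathematical Society, 1961.
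\bibitem{Jones} P. R. Jones, Analogues of the bicyclic semigroup in simple semigroups without idempotents, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 106 (1987).
\bibitem{McAlisterOCarroll} D. B. McAlister and L. O'Carroll, On finitely generated commutative semigroups, \emph{Glasgow Math. J.} 11 (1970).
\bibitem{MillerIndex} C. Miller, Semigroups for which every right congruence of finite index is finitely generated, arXiv:2002.04910.
\bibitem{MillerIdeals} C. Miller, Semigroups whose right ideals are finitely generated, arXiv:2010.02724.
\bibitem{MillerRuskuc} C. Miller and N. Ru\v{s}kuc, Right noetherian semigroups, arXiv:1811.08408.
\bibitem{Neumann} B. H. Neumann, Groups covered by permutable subsets, \emph{J. London Math. Soc.} 29 (1954).
\bibitem{Olshanskii} A. Yu. Ol'shanskii, \emph{Geometry of Defining Relations in Groups}, Kluwer, 1991.
\bibitem{RivalSands} I. Rival and B. Sands, A note on the congruence lattice of a finitely generated algebra, \emph{Proc. Amer. Math. Soc.} 72 (1978).
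\bibitem{Shevrin} L. N. Shevrin, A general theorem concerning semigroups with certain finiteness conditions, \emph{Math. Notes} 15 (1974).
\bibitem{ShevrinOvsyannikov} L. N. Shevrin and A. J. Ovsyannikov, \emph{Semigroups and Their Subsemigroup Lattices}, Kluwer, 1996.
\bibitem{Siejwa} D. Siejwa, Congruence-simple multiplicatively idempotent semirings and multiplicative divisibility, arXiv:2608.29961.
\bibitem{Tits} J. Tits, Free subgroups in linear groups, \emph{J. Algebra} 20 (1972).
\end{thebibliography}
\end{document}
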